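\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ww}{\mathcal W}
\newcommand{\In}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinking targets via comparison of thickenings]{Shrinking target horospherical equidistribution via comparison of thickenings}
\author{Claude}
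\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tseng's theorem on shrinking target horospherical equidistribution in $\SL(d,\ZZ)\backslash\SL(d,\RR)$. The horosphere meets a thickened target in disjoint translates of the thickening set, and the centers of these translates do not depend on that set. A shrinking target can therefore be compared directly with a fixed one, and no equidistribution theorem for Farey sequences is needed.

For $d\ge3$ the published statement must be corrected: it omits a transpose-inverse that is present in its proof, and two of its hypotheses are too weak. We prove the corrected statement for all the rates originally claimed. Separately, we prove the statement without the transpose-inverse for exactly those exponents for which it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $d\ge2$ and put $m:=d-1$, $G:=\SL(d,\RR)$, $\Ga:=\SL(d,\ZZ)$, and $X:=\Ga\backslash G$. Write $\mu$ for the invariant probability measure on $X$ and for the corresponding Haar measure on $G$. Tseng's theorem \cite[Theorem~1.1]{Tse23} says that an expanding horosphere in $X$ equidistributes, after normalization, on certain targets that retreat into the cusp while the horosphere expands. We deduce it from one counting inequality (Lemma~\ref{lem:compare}) and the classical theorem for a fixed target. For $d\ge3$ the statement first has to be corrected, and we justify each correction by a counterexample.

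\subsection{Shrinking target equidistribution and notation}
Vectors are rows, written $v=(v',v_d)$ with $v'\in\RR^m$, and $e_d:=(0,\dots,0,1)$. We identify $\Ga g$ with the lattice $\ZZ^dg$, and write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for Lebesgue measure. Set
\[
\Phi^t:=\begin{pmatrix}e^{-t}I_m&0\\0&e^{mt}\end{pmatrix},\qquad
n_+(b):=\begin{pmatrix}I_m&0\\b&1\end{pmatrix},\qquad
n_-(x):=\begin{pmatrix}I_m&{}^tx\\0&1\end{pmatrix},
\]
and $N^+(\Bb):=\{n_+(b):b\in\Bb\}$. The automorphism $g^*:={}^tg^{-1}$ induces a $\mu$-preserving homeomorphism of $X$. We have
\begin{equation}\label{eq:comm}
(Ln_-(x)\Phi^t)^*=L^*n_+(-x)\Phi^{-t},\qquad \Phi^{-t}n_+(b)=n_+(e^{-dt}b)\Phi^{-t}.
\end{equation}

Equidistribution of the horosphere $x\mapsto\Ga Ln_-(x)\Phi^t$ on a fixed target is a consequence of mixing \cite{KM96,MS10}. Marklof \cite[Theorem~6]{Mar10} deduced from it, by thickening, that the Farey points equidistribute on a section of $X$. Tseng treated shrinking targets for closed horocycles in \cite{Tse22} and for all $d$ in \cite{Tse23}. The proof in \cite{Tse23} renormalizes time, applies Marklof's theorem, and identifies the limit by volume computations. General $L$ is handled by extending Marklof's theorem to translated Farey sequences. We know of no other proof. Marklof, Str\"ombergsson and Yu \cite{MSY25} use the same scaling to study hitting times, with a thickening that grows as the section shrinks.

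We keep Tseng's renormalization and Marklof's picture of disjoint thickened points. The simplification is to compare two thickenings with each other instead of passing to the section. This removes both Farey theorems, the volume computations, and the separate treatment of $L\ne I_d$.

\subsection{The shrinking targets}
Let $P$ be the group of $p\in G$ with $e_dp=a(p)e_d$ for some $a(p)>0$. The quotient $Y:=(\Ga\cap P)\backslash P$ injects into $X$. The map $(p,b)\mapsto pn_+(b)$ is a diffeomorphism onto the open set $\{g_{dd}>0\}$ of $G$. In these coordinates $\dd\mu=\dd\nu(p)\dd b$ for a left Haar measure $\nu$ on $P$, which descends to $Y$.

Each $p\in P$ is uniquely $u\diag(a_1,\dots,a_d)k$, where $u=(x_{ij})$ is upper unipotent, the $a_j$ are positive, and $k\in K':=\diag(\SO(m,\RR),1)$. Put $y_\ell:=a_\ell/a_{\ell+1}$, so that
\begin{equation}\label{eq:height}
a(p)^{-d}=a_d^{-d}=\prod_{\ell=1}^m y_\ell^{\,\ell}.
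\end{equation}
A \emph{Grenier box} $\Cc\subset Y$ is the image of a set $\Cc_0\subset P$ defined by
\[
\beta^-_{ij}\le x_{ij}\le\beta^+_{ij},\qquad \alpha_\ell\le y_\ell\le\gamma_\ell,\qquad k\in\widetilde K,
\]
where $\beta^\pm_{ij}\in\RR$, $1\le\alpha_\ell\le\gamma_\ell\le\infty$, and $\widetilde K\subset K'$ has null boundary. Put $T_0:=\prod_\ell\alpha_\ell^{\ell/m}\ge1$. For $\Bb\subset\RR^m$ and $T\ge T_0$, the target is
\[
\Uu_T:=\Cc\,\Phi^{-r}N^+(\Bb),\qquad r:=\tfrac1d\log(T/T_0).
\]
In the notation of \cite{Tse23}, $\Uu_T=\widetilde\Cc_TN^+(\Bb)$ and $T_0^m=T_-^{d/2}$. We call $\Dd\subset\RR^m$ \emph{narrow} if $\|b-b'\|<\alpha_m$ for all $b,b'\in\Dd$.

\subsection{Statement of main results}
As printed, \cite[Theorem~1.1]{Tse23} asserts that, for $0<\eta<1$,
\begin{equation}\label{eq:printed}
T^m\int_\Aa\In_{\Uu_T}(Ln_-(x)\Phi^t)\dd x\xrightarrow[t\to\infty]{}T_0^m\mu(\Uu_{T_0})|\Aa|
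\quad\text{uniformly for }T\in[T_0,e^{d\eta t}].
\end{equation}
There $\widetilde K$ is only required to be measurable, and $\Bb$ is a measurable subset of a half-open cube of side $c_dT_0$, where $c_2=1$ and $c_d=d^{-1/2}(3/4)^{m/2}$ for $d\ge3$. The proof works with the points $(Ln_-(x)\Phi^t)^*$ and drops the star in its last step (see the end of \cite[Section~3]{Tse23}). But the targets are not invariant under $*$, and \eqref{eq:printed} is false for $d\ge3$. Our first result is the statement which that proof addresses.

\begin{theo}\label{thm:main}
Let $0<\eta<1$ and $L\in G$. Let $\Cc$ be a Grenier box, $\Aa\subset\RR^m$ a bounded set with null boundary, and $\Bb\subset\RR^m$ a bounded measurable set. Then
\begin{equation}\label{eq:main}
T^m\left(\int_\Aa\In_{\Uu_T}\big((Ln_-(x)\Phi^t)^*\big)\dd x-\mu(\Uu_T)|\Aa|\right)\xrightarrow[t\to\infty]{}0
\end{equation}
uniformly for $T\in[T_0,e^{d\eta t}]$. Moreover, $T^m\mu(\Uu_T)=T_0^m\nu(\Cc)|\Bb|$ whenever $(T_0/T)\Bb$ is narrow.
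\end{theo}

\begin{rema}
For narrow $\Bb$ this gives the limit $T_0^m\mu(\Uu_{T_0})|\Aa|$ of \eqref{eq:printed}. Tseng's condition makes $\Bb$ narrow when $d=2$, and when $\alpha_1=\dots=\alpha_{d-2}=1$. For any bounded $\Bb$ and $|\Aa|>0$, the theorem shows that this limit is correct if and only if $T^m\mu(\Uu_T)$ is independent of $T$. The restriction $\Aa\subset\Aa_L$ of \cite{Tse23} is not needed.
\end{rema}

Our second result is the statement without the star. For $d=2$ it contains \eqref{eq:printed} exactly as printed.

\begin{theo}\label{thm:plain}
In Theorem~\ref{thm:main}, assume that $\eta<1/m$ and, if $d\ge3$, that $\Bb$ has null boundary. Then \eqref{eq:main} also holds with $Ln_-(x)\Phi^t$ in place of $(Ln_-(x)\Phi^t)^*$.
\end{theo}

The last result shows why the printed statement has to be changed.

\begin{prop}\label{prop:false}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] If $L=I_d$, $\Bb$ lies in the open unit ball, and $T=e^{dt/m}\ge T_0$ with $t>0$, then the integral in \eqref{eq:printed} is zero. So \eqref{eq:printed} fails for every $\eta\ge1/m$.
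\item[(b)] Removing a countable set from $\widetilde K$ can make the integral in \eqref{eq:main} vanish for all $t$ and $T$. Removing a null set from $\Bb$ can do the same to the integral in \eqref{eq:printed}.
\item[(c)] For $d=3$ there are $\Cc$ and $\Bb$ with null boundaries, satisfying Tseng's hypotheses, for which $T^m\mu(\Uu_T)$ is not constant.
\end{enumerate}
\end{prop}

\subsection{Outline of paper}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and it uses nothing from the later sections. Section~\ref{sec:false} gives the counterexamples. Theorem~\ref{thm:plain} needs a different argument, which is in Section~\ref{sec:plain}. Section~\ref{sec:other} extends both theorems to other targets, including spherical thickenings.

\section{Comparison of thickenings: proof of Theorem~\ref{thm:main}}\label{sec:main}

The only dynamical input is the fixed-target theorem, on which \cite{Mar10} and \cite{Tse23} also rest.

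\begin{theo}[{\cite[Proposition~2.4.8]{KM96}, \cite[Theorem~1.1]{KM12}}]\label{thm:fixed}
For $\phi\in L^1(\RR^m)$ and $\psi\in C_c(X)$,
\[
\int\phi(x)\psi(\Ga Ln_-(x)\Phi^t)\dd x\xrightarrow[t\to\infty]{}\int\phi\dd x\int\psi\dd\mu,
\]
uniformly for $\Ga L$ in compact subsets of $X$.
\end{theo}

The cited statements concern smooth compactly supported functions, and this form follows by approximation. The theorem also holds for the starred points, since $*$ preserves $\mu$. By the portmanteau theorem we may take $\psi$ to be the indicator function of a set with null boundary. In this section $L$ is fixed.

\subsection{Two properties of Grenier boxes}

\begin{lemm}\label{lem:sep}
If $p,\hat p\in\Cc_0$ and $\Ga pn_+(b)=\Ga\hat p$ with $b\ne0$, then $\|b\|\ge\alpha_m$.
\end{lemm}

\begin{proof}
By symmetry assume $a(\hat p)\le a(p)$, and write $p=u\diag(a_1,\dots,a_d)k$. The vector $e_d\hat pn_+(-b)=a(\hat p)(-b,1)$ equals $\xi p$ for some $\xi\in\ZZ^d$. As $b\ne0$, the first nonzero entry $\xi_j$ of $\xi$ has $j\le m$. The $j$-th entry of $\xi u\diag(a_1,\dots,a_d)$ is $\xi_ja_j$, and $k$ only rotates the first $m$ coordinates. Hence $a(\hat p)\|b\|\ge a_j\ge a_m\ge\alpha_ma(p)\ge\alpha_ma(\hat p)$.
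\end{proof}

Thus $(p,b)\mapsto pn_+(b)\in X$ is injective on $\Cc\times\Dd$ when $\Dd$ is narrow. For measurable $\Dd$ we get
\begin{equation}\label{eq:vol}
\mu(\Cc N^+(\Dd))\le\nu(\Cc)|\Dd|,\quad\text{with equality if $\Dd$ is narrow.}
\end{equation}
In particular $\nu(\Cc)<\infty$.

\begin{lemm}\label{lem:bdry}
If $\Dd$ is bounded with null boundary, then $\Cc N^+(\Dd)$ has null boundary in $X$. Likewise $\Cc$ has null boundary in $Y$.
\end{lemm}

\begin{proof}
Suppose $p\in\overline{\Cc_0}$ and $\Ga p$ stays in a compact set. Then $a(p)$ is bounded below, by Mahler's criterion. By \eqref{eq:height} and $y_\ell\ge1$, every $y_\ell$ is bounded, so $p$ stays in a compact set. Hence the local diffeomorphism $(p,b)\mapsto\Ga pn_+(b)$ is proper on $\overline{\Cc_0}\times\overline\Dd$. The boundary of $\Cc N^+(\Dd)$ therefore lies in the image of the null set $\partial(\Cc_0\times\Dd)$. The same argument applies to $P\to Y$.
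\end{proof}

\subsection{The counting inequality}
Put $g_\tau(x):=\Ga L^*n_+(-x)\Phi^{-\tau}$ and
\[
M_\tau(\Aa,\Dd):=\big|\{x\in\Aa:g_\tau(x)\in\Cc N^+(\Dd)\}\big|.
\]
Write $\Aa^\epsilon$ for the open $\epsilon$-neighborhood of $\Aa$.

\begin{lemm}\label{lem:compare}
Let $\Aa,\Dd,\Dd'$ be bounded and measurable, with $\Dd'$ narrow. If $e^{-d\tau}\|b-b'\|<\epsilon$ for all $b\in\Dd$ and $b'\in\Dd'$, then
\[
|\Dd'|\,M_\tau(\Aa,\Dd)\le|\Dd|\,M_\tau(\Aa^\epsilon,\Dd').
\]
\end{lemm}

\begin{proof}
By \eqref{eq:comm}, we have $g_\tau(x)n_+(-b)=g_\tau(x+e^{-d\tau}b)$. So, with $F:=\{z:g_\tau(z)\in\Cc\}$,
\begin{equation}\label{eq:hits}
\{x\in\RR^m:g_\tau(x)\in\Cc N^+(\Dd)\}=\bigcup_{z\in F}(z-e^{-d\tau}\Dd),
\end{equation}
and likewise for $\Dd'$. By Lemma~\ref{lem:sep}, distinct points of $F$ are at least $\alpha_me^{-d\tau}$ apart. Let $N$ be the number of $z\in F$ for which $z-e^{-d\tau}\Dd$ meets $\Aa$. Then $M_\tau(\Aa,\Dd)\le Ne^{-dm\tau}|\Dd|$. For these $z$, the sets $z-e^{-d\tau}\Dd'$ are disjoint and lie in $\Aa^\epsilon$. Hence $Ne^{-dm\tau}|\Dd'|\le M_\tau(\Aa^\epsilon,\Dd')$.
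\end{proof}

\subsection{Conclusion}
Fix a narrow ball $\Dd_0$, and let $\Aa^{-\epsilon}$ be the set of points at distance at least $\epsilon$ from the complement of $\Aa$. Let $\Dd$ range over the measurable subsets of a fixed bounded set. For large $\tau$, two applications of Lemma~\ref{lem:compare} give
\[
|\Dd|\,\frac{M_\tau(\Aa^{-\epsilon},\Dd_0)}{|\Dd_0|}\le M_\tau(\Aa,\Dd)\le|\Dd|\,\frac{M_\tau(\Aa^{\epsilon},\Dd_0)}{|\Dd_0|},
\]
the first inequality provided that $\Dd$ is narrow. The two quotients do not involve $\Dd$. By Theorem~\ref{thm:fixed}, Lemma~\ref{lem:bdry} and \eqref{eq:vol}, they tend to $\nu(\Cc)|\Aa^{\mp\epsilon}|$. As $|\Aa^{\pm\epsilon}|\to|\Aa|$ when $\epsilon\to0$, we obtain, uniformly in $\Dd$ as $\tau\to\infty$,
\begin{equation}\label{eq:key}
M_\tau(\Aa,\Dd)\le\big(\nu(\Cc)|\Aa|+o(1)\big)|\Dd|,\quad\text{with equality if $\Dd$ is narrow.}
\end{equation}

Now put $\Bb_r:=e^{-dr}\Bb=(T_0/T)\Bb$ and $\tau:=t-r\ge(1-\eta)t$. By \eqref{eq:comm},
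\begin{equation}\label{eq:renorm}
\Uu_T=\Cc N^+(\Bb_r)\Phi^{-r}.
\end{equation}
So the integral in \eqref{eq:main} is $M_\tau(\Aa,\Bb_r)$, and $\mu(\Uu_T)=\mu(\Cc N^+(\Bb_r))$. Since $T^m|\Bb_r|=T_0^m|\Bb|$, equations \eqref{eq:vol} and \eqref{eq:key} prove both assertions of the theorem, uniformly over all $T$ for which $\Bb_r$ is narrow. For narrow $\Bb$, this finishes the proof.

For other $\Bb$, only a bounded range $0\le r\le r_0$ remains. Let $E_\tau(\Dd):=M_\tau(\Aa,\Dd)-\mu(\Cc N^+(\Dd))|\Aa|$. The upper bounds in \eqref{eq:vol} and \eqref{eq:key} give $|E_\tau(\Dd)-E_\tau(\Dd')|\ll|\Dd\triangle\Dd'|$ for large $\tau$. If $\Dd'$ is a finite union of cubes, then $E_\tau(\Dd')\to0$ by Theorem~\ref{thm:fixed} and Lemma~\ref{lem:bdry}. Finitely many such $\Dd'$ approximate all the sets $\Bb_r$, $0\le r\le r_0$, in measure to within any given error. Hence $E_\tau(\Bb_r)\to0$ uniformly in this range. \qed

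\section{Counterexamples: proof of Proposition~\ref{prop:false}}\label{sec:false}

(a) By \eqref{eq:height}, every lattice in $\Uu_T$ contains a vector $a(b,1)$ with $b\in\Bb$ and $0<a\le T^{-m/d}=e^{-t}$. The vectors of $\ZZ^dn_-(x)\Phi^t$ are $(e^{-t}v',e^{mt}(v'\cdot x+v_d))$ with $v\in\ZZ^d$. Equating the two gives $\|v'\|\le\|b\|<1$, so $v'=0$. Then $a=e^{mt}v_d>1$, a contradiction.

(b) For each $\gamma\in\Ga$, at most one $z$ satisfies $\gamma L^*n_+(-z)\in P$. The $K'$-coordinate of $\gamma L^*n_+(-z)\Phi^{-\tau}$ is then independent of $\tau$. Removing these countably many rotations from $\widetilde K$ makes the set $F$ in \eqref{eq:hits} empty. Next, if $\Ga Ln_-(x)\Phi^t\in\Cc\Phi^{-r}n_+(b)$, then $b$ is a multiple of $v'$ for some $v\in\ZZ^dL$. So it suffices to remove countably many lines from $\Bb$. Both removed sets are null because $m\ge2$.

(c) Take the box with $0\le x_{12},x_{13}\le\frac12$, $|x_{23}|\le\frac12$, $y_1\ge\alpha_1$, $y_2\ge1$ and $\widetilde K=K'$. Then $T_0=\sqrt{\alpha_1}$, so $\Bb=(0,3)^2$ is allowed once $\alpha_1$ is large. Let $D\in P$ be a positive diagonal matrix with $y_1>\alpha_1$ and $y_2=2$. Let $u_s$ be the unipotent matrix with $(x_{12},x_{13},x_{23})=(s,\frac18,0)$. Multiplying out gives
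\[
n_+((0,1))\,u_{1/4}D=u_{1/8}D\,n_+((0,2)).
\]
So two distinct interior points of $\Cc\times\Bb$ have the same image in $X$, and therefore $\mu(\Uu_{T_0})<\nu(\Cc)|\Bb|$. But $T^2\mu(\Uu_T)=T_0^2\nu(\Cc)|\Bb|$ for large $T$, by Theorem~\ref{thm:main}. \qed

\section{The untransposed horosphere: proof of Theorem~\ref{thm:plain}}\label{sec:plain}

Here the horosphere crosses the thickening instead of running along it. We sum over short lattice vectors and apply Theorem~\ref{thm:fixed} in dimension $d-1$. Combining uniform equidistribution with a bound on the base points outside a compact set is also the strategy of \cite{KM12}.

\subsection{Counting with multiplicity}
Let $Z:=Y\times\RR^m$, with the measure $\dd\omega:=\dd\nu\dd b$, and let $\pi_r(p,b):=p\Phi^{-r}n_+(b)\in X$. Call $\Ww\subset Z$ \emph{admissible} if it has null boundary and both $a(p)$ and $b$ are bounded on it. Define a measure $\sigma=\sigma_{t,r}$ on $\RR^m\times Z$ by
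\begin{equation}\label{eq:sigma}
\sigma(f):=e^{dmr}\int\sum_{\pi_r(p,b)=\Ga Ln_-(x)\Phi^t}f(x,p,b)\dd x.
\end{equation}

\begin{prop}\label{prop:count}
If $r\to\infty$ and $t-mr\to\infty$, then $\sigma(\Aa\times\Ww)\to|\Aa|\,\omega(\Ww)$ for every admissible $\Ww$.
\end{prop}

Let $X_m$ be the space of unimodular lattices in $\RR^m$, with invariant probability measure $\mu_0$. For $(p,b)\in Z$, put $w:=a(p)(b,1)$. Let $\Delta\in X_m$ be the rescaled dual of the lattice spanned by the rows of the upper left $m\times m$ block of $p$. The map $(w,\Delta):Z\to\{w_d>0\}\times X_m$ is proper, and its fibers are the tori $\{(pn_-(u),b):u\in\RR^m\}$. By Siegel's volume formula, it sends $\omega$ to $\zeta(d)^{-1}\dd w\dd\mu_0$ (see \cite[proof of Theorem~6, Step~4]{Mar10}).

The terms in \eqref{eq:sigma} correspond to the primitive $v\in\ZZ^dL$ with $v'\cdot x+v_d>0$: if $\gamma Ln_-(x)\Phi^t=p\Phi^{-r}n_+(b)$ with $\gamma\in\Ga$, take $v=e_d\gamma L$. Put
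\[
R:=e^{t-mr},\qquad\delta:=e^{-m(t+r)},\qquad\Lambda_v:=\ZZ^dL^*\cap v^\perp,
\]
so that $e^{dmr}\delta=R^{-m}$. Comparing last rows, and comparing upper left blocks after applying $*$, we find
\begin{equation}\label{eq:coords}
w=\Big(\frac{v'}R,\frac{v'\cdot x+v_d}\delta\Big),\qquad\Delta\sim\{\xi'-\xi_dx:\xi\in\Lambda_v\},
\end{equation}
where $\sim$ means equality up to scaling.

\begin{lemm}\label{lem:shape}
Let $f=\phi(x)\chi(w)\psi(\Delta)$, where $\phi\in C_c(\RR^m)$, $\chi\in C_c(\RR^d)$, and either $\psi\in C_c(X_m)$ or $\psi=1$. If $r\ge0$ and $R\to\infty$, then $\sigma(f)\to\int f\dd x\dd\omega$.
\end{lemm}

\begin{proof}
Since $\|v\|\gg1$ and $\delta\to0$, every $v$ that contributes satisfies
\begin{equation}\label{eq:size}
\|v\|\ll\|v'\|\ll R.
\end{equation}
Its contribution is $O(R^{-m}/\|v'\|)$, so those $v$ with $\|v'\|\le\theta R$ contribute $O(\theta^m)$ in total. By a partition of unity, we may therefore assume that one of $w_1,\dots,w_m$, say $w_1$, does not vanish on the support of $\chi$. Then $|v_1|\asymp\|v\|\asymp R$. Write $x=(x_1,x'')$ and $v'=(v_1,v'')$, and replace the variable $x_1$ by $y=w_d$. This gives
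\begin{equation}\label{eq:sum}
\sigma(f)=R^{-d}\sum_v\frac R{|v_1|}\int_0^\infty\chi\Big(\frac{v'}R,y\Big)\int\phi(x_1,x'')\psi(\Delta)\dd x''\dd y,\qquad x_1=\frac{\delta y-v_d-v''\cdot x''}{v_1}.
\end{equation}
There are $O(R^d)$ terms, each of them bounded.

We claim that $\psi(\Delta)$ may be replaced by $\int\psi\dd\mu_0$ at a cost of $o(1)$. This is trivial if $d=2$ or $\psi=1$. Otherwise let $\overline\Lambda_v\subset\RR^m$ be obtained from $\Lambda_v$ by deleting the first coordinate. Let $\kappa_v$ be the inverse of the linear map $z\mapsto(z_2,\dots,z_m,-z\cdot v'/|v_1|)$; it is bounded and has determinant $\pm1$. For $\xi\in\Lambda_v$ we have $(\xi'-\xi_dx)\cdot v'=-\xi_d\delta y$. So \eqref{eq:coords} becomes
\[
\Delta\sim\overline\Lambda_v\,n_+(-x'')\,\diag(I_{m-1},\delta y/|v_1|)\,\kappa_v,
\]
where $n_+$ is taken in $\SL(m,\RR)$. As $\delta y/|v_1|\to0$, the variable $x''$ parametrizes a starred expanding horosphere in $X_m$, translated by $\kappa_v$. The functions $x''\mapsto\phi(x_1,x'')$ and $\psi(\,\cdot\,\kappa_v)$ range over compact families. Theorem~\ref{thm:fixed} therefore permits the replacement, uniformly over all $v$ for which the rescaled $\overline\Lambda_v$ lies in a fixed compact set.

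The lattice $\overline\Lambda_v$ has covolume $|v_1|\asymp R$, and the projection $\Lambda_v\to\overline\Lambda_v$ is uniformly bi-Lipschitz. By Mahler's criterion, it remains to count, for small $\theta$, the $v$ that are orthogonal to some primitive $\xi\in\ZZ^dL^*$ with $\|\xi\|\le\theta R^{1/m}$. The lattice $\ZZ^dL\cap\xi^\perp$ has covolume $\|\xi\|$ and successive minima $\gg1$. By Minkowski's second theorem these minima are $\ll\|\xi\|\le R$, so the lattice has $O(R^m/\|\xi\|)$ points of norm $O(R)$. Summing over $\xi$ gives $O(\theta^mR^d)$ exceptional vectors $v$, which proves the claim.

Dropping $\delta y$ from $x_1$ costs another $o(1)$. Then \eqref{eq:sum} becomes $\int\psi\dd\mu_0\cdot R^{-d}\sum_v\Psi(v/R)$, where
\[
\Psi(s):=\frac1{|s_1|}\int_0^\infty\chi(s',y)\dd y\int\phi\Big(-\frac{s_d+s''\cdot x''}{s_1},x''\Big)\dd x''.
\]
Here $\Psi\in C_c(\RR^d)$, and integrating first in $s_d$ gives $\int\Psi=\int\phi\int_{w_d>0}\chi$. The lemma follows because primitive vectors have density $1/\zeta(d)$.
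\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:shape}, the measures $\sigma$ are bounded on compact sets, and every vague limit has the same image under $(x,w,\Delta)$ as $\dd x\dd\omega$. We show that every limit is invariant along the fibers.

Fix $u\in\RR^m$. Translating $x$ by $e^{-d(t+r)}u$ preserves Lebesgue measure and multiplies $Ln_-(x)\Phi^t$ on the right by $n_-(e^{-dr}u)$. For bounded $b$ and large $r$,
\[
\pi_r(p,b)\,n_-(e^{-dr}u)=\pi_r(pq,\hat b),\qquad\hat b:=\frac b{1+e^{-dr}b\cdot u},\qquad q:=n_+(e^{-dr}b)\,n_-(u)\,n_+(-e^{-dr}\hat b)\in P.
\]
So $\sigma(f)$, for compactly supported $f$, is unchanged by the substitution $(x,p,b)\mapsto(x+e^{-d(t+r)}u,pq,\hat b)$. As $r\to\infty$, this substitution converges locally uniformly to $(x,p,b)\mapsto(x,pn_-(u),b)$, and the same holds for the inverses. Every vague limit is thus invariant along the torus fibers, and so equals $\dd x\dd\omega$.

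Finally, choose $\phi,\chi\ge0$ equal to $1$ on $\Aa$ and on $w(\Ww)$, respectively. The measures $\phi(x)\chi(w)\sigma$ converge vaguely. By Lemma~\ref{lem:shape} with $\psi=1$, no mass is lost. Hence they converge weakly, and the portmanteau theorem applies to $\Aa\times\Ww$.
\end{proof}

\subsection{Conclusion}
Assume first that $\Bb$ has null boundary. It suffices to consider sequences $(t,T)$ along which $r$ is bounded or tends to infinity.

Suppose that $r$ is bounded. By \eqref{eq:renorm}, the integral counts the $x\in\Aa$ with $\Ga Ln_-(x)\Phi^{t+r}\in\Cc N^+(\Bb_r)$. Given $\epsilon>0$, finitely many pairs $\Dd'\subset\Dd''$ of finite unions of cubes, with $|\Dd''\setminus\Dd'|<\epsilon$, sandwich all the sets $\Bb_r$. The result follows from Theorem~\ref{thm:fixed}, Lemma~\ref{lem:bdry} and \eqref{eq:vol}.

Suppose that $r\to\infty$. Then $\Bb_r$ is eventually narrow, so $\pi_r$ is injective on $\Cc\times\Bb$ by Lemma~\ref{lem:sep}. Hence $T^m$ times the integral equals $T_0^m\sigma(\Aa\times\Cc\times\Bb)$. The set $\Cc\times\Bb$ is admissible by Lemma~\ref{lem:bdry}, and $t-mr\ge(1-m\eta)t\to\infty$. Proposition~\ref{prop:count} gives the limit $T_0^m\nu(\Cc)|\Bb||\Aa|$, as required.

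Finally, let $d=2$ and let $\Bb$ be merely measurable. For fixed $v$, equation \eqref{eq:coords} gives $x=\delta/(Rb)-v_2/v_1$. Since $a(p)\le1$ on $\Cc$, we have $\|v\|\ll|v_1|\le R|b|$, as in \eqref{eq:size}. So, for large $t$ and all $r\ge0$,
\[
\sigma(\Aa\times\Cc\times\Bb)\le R^{-2}\int_\Bb\#\{v\ne0:\|v\|\ll R|b|\}\,\frac{\dd b}{b^2}\ll|\Bb|.
\]
This bound and \eqref{eq:vol} allow us to approximate $\Bb$ in measure by finite unions of intervals. \qed

\section{Other targets}\label{sec:other}

The thickenings of the whole section in \cite[Theorems~1.3 and~1.5]{Tse23} consist of the lattices that have a primitive vector in $T^{-m/d}\Omega$, where $\Omega$ is a truncated cone or a spherical sector. They have the form $\pi_r(\Ww)$, with $\Ww$ admissible provided that $\Omega$ has null boundary.

\begin{theo}\label{thm:other}
Let $\Ww$ be admissible, let $T_0\ge1$, and put $\Uu_T:=\pi_r(\Ww)$. Then \eqref{eq:main} holds uniformly for $T\in[T_0,e^{d\eta t}]$ when $\eta<1$, and it holds without the star when $\eta<1/m$. Moreover, $T^m\mu(\Uu_T)\to T_0^m\omega(\Ww)$ as $T\to\infty$.
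\end{theo}

\begin{proof}
We again argue along sequences. Suppose that $r\to r_1<\infty$. The map $\{p\in Y:a(p)\le c\}\to X$ is proper for every $c$ \cite[proof of Lemma~2]{Mar10}. So the indicator functions of $\pi_r(\Ww)$ converge to that of $\pi_{r_1}(\Ww)$, locally uniformly off the closed null set $\pi_{r_1}(\partial\Ww)$. Theorem~\ref{thm:fixed} then gives the result.

Suppose that $r\to\infty$. We first prove Proposition~\ref{prop:count} for the measure $\sigma^*_{t,r}$ defined by \eqref{eq:sigma} with $g_t(x)$ in place of $\Ga Ln_-(x)\Phi^t$, assuming only that $\tau=t-r\to\infty$. Let $\rho_\tau$ put mass $e^{-dm\tau}$ at each point $(z,g_\tau(z))$ with $g_\tau(z)\in Y$. As in \eqref{eq:hits},
\begin{equation}\label{eq:farey}
\sigma^*_{t,r}(f)=\iint f(z-e^{-dt}b,p,b)\dd b\dd\rho_\tau(z,p).
\end{equation}
For $f_0\in C_c(Z)$, the sum of $f_0$ over the fibers of $\pi_0$ is a function in $C_c(X)$ with integral $\omega(f_0)$. So $\sigma^*_{\tau,0}\to\dd x\dd\omega$ vaguely, by Theorem~\ref{thm:fixed}. By \eqref{eq:farey} with $r=0$, the measures $\rho_\tau$ are then bounded on compact sets and converge vaguely to $\dd z\dd\nu$. (This is a form of \cite[Theorem~6]{Mar10} and \cite[Theorem~1.7]{Tse23}.)

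The atoms of $\rho_\tau$ have $z=v'/v_d$ and $a(p)=e^{-m\tau}v_d$, where $v\in\ZZ^dL^*$ is primitive and $v_d>0$. Counting these vectors gives, for every cube $Q$,
\[
\rho_\tau(Q\times\{a\le c\})\to\frac{c^d|Q|}{d\zeta(d)}=|Q|\,\nu(\{a\le c\}).
\]
So no mass is lost, and \eqref{eq:farey} yields $\sigma^*_{t,r}(\Aa\times\Ww)\to|\Aa|\,\omega(\Ww)$.

It remains to remove the multiplicities. If $\pi_r(p,b)=\pi_r(\hat p,\hat b)$, then $\hat p\,n_+(e^{-dr}(\hat b-b))p^{-1}\in\Ga$. When $p,\hat p,b,\hat b$ stay in compact sets, the first $m$ entries in the last row of this matrix are integers of size $O(e^{-dr})$. For large $r$ they vanish, which forces $b=\hat b$. Thus $\pi_r$ is eventually injective on each compact subset of $Z$. Counting with multiplicity on $\Ww$ bounds the integral from above, and counting on compact admissible subsets of $\Ww$ bounds it from below. Hence $e^{dmr}$ times the integral tends to $|\Aa|\,\omega(\Ww)$, for either horosphere. The same two bounds give $e^{dmr}\mu(\Uu_T)\to\omega(\Ww)$.
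\end{proof}

\end{document}
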